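\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L^2(\mathcal T)}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\uu}{\underline u}
\newcommand{\vv}{\underline v}
\newcommand{\ww}{\underline w}
\newcommand{\ff}{\underline f}
\newcommand{\pp}{\underline\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Global stability of the KdV on a star-shaped network]{Global stability of the Korteweg-de Vries equation on a star-shaped network without internal damping}
\author{Claude}
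\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Korteweg-de Vries equation on the star-shaped network of Ammari and Cr\'epeau, for data of any size and without internal damping. If at most one edge is longer than $2\pi$, we show that every solution converges to a stationary one. The zero solution is then globally asymptotically stable if and only if the lengths satisfy none of an explicit list of relations. In that case the decay is exponential, with constants independent of the data, unless two lengths are multiples of $2\pi$, when the optimal rate is $t^{-1/2}$. For arbitrary lengths we characterize local exponential stability and prove that there is an exponentially absorbing ball.

\medskip
\noindent{\bf R\'esum\'e.}
Pour l'\'equation de Korteweg-de Vries sans amortissement interne sur un r\'eseau en \'etoile dont au plus une branche est de longueur sup\'erieure \`a $2\pi$, toute solution converge vers un \'etat stationnaire. On en d\'eduit une condition n\'ecessaire et suffisante de stabilit\'e globale.
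\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Korteweg-de Vries (KdV) equation on a star-shaped network was introduced by Ammari and Cr\'epeau \cite{AC} to describe pressure waves in the arterial tree. Their stability theorems involve Rosier's set of critical lengths \cite{Rosier},
$$\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}\ :\ k,l\in\N^*\Big\}.$$
If at most one undamped edge has its length in $\mathcal N$, they prove exponential decay for the linearized system and for small solutions of the nonlinear one. For large solutions they put an internal damping on every edge, and obtain a decay rate which depends on the size of the data.

Parada, Cr\'epeau and Prieur proved global well-posedness and treated saturated dampings in \cite{PCP22}, and allowed unbounded edges in \cite{PCP24}. To our knowledge, all the available decay results for large data on this network still use a damping on every edge.

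On a single interval, large solutions decay under a localized damping \cite{Perla,Pazoto}. Without damping they need not decay, because of the stationary solutions found in \cite{DN,FN}. For small solutions at or near critical lengths, see \cite{CCS,Nguyen,NX}.

\medskip

Let us now fix the notation. The network $\mathcal T$ has $N$ edges $(0,\ell_j)$ joined at $x=0$, and $L=\max_j\ell_j$. For $\alpha>N/2$, $t>0$ and $j=1,\dots,N$, we consider real solutions $\uu=(u_1,\dots,u_N)$ of
\begin{equation*}\tag{$KdV$}
\left\{\begin{array}{l}
\partial_tu_j+\partial_xu_j+u_j\partial_xu_j+\partial_x^3u_j+a_ju_j=0\quad\text{in }(0,\ell_j),\\[2pt]
u_j(t,0)=u_1(t,0),\qquad u_j(t,\ell_j)=\partial_xu_j(t,\ell_j)=0,\\[2pt]
\sum_{k=1}^N\partial_x^2u_k(t,0)=-\alpha u_1(t,0)-\frac N3u_1^2(t,0),\\[2pt]
\uu(0,\cdot)=\uu^0.
\end{array}\right.
\end{equation*}
We call $(LKdV)$ the system without the two quadratic terms. The coefficients $a_j\in L^\infty(0,\ell_j)$ are nonnegative. Each edge is either \emph{free}, meaning that $a_j=0$, or \emph{damped}, meaning that $a_j$ is bounded below by a positive constant on some nonempty open interval $\omega_j$. The main case is the one where all edges are free.

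We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $\LL=\prod_jL^2(0,\ell_j)$. Both systems obey the dissipation law
\begin{equation}\label{diss}
\frac d{dt}\|\uu\|^2=-\DD(\uu),
\end{equation}
where
$$\DD(\uu)=(2\alpha-N)u_1^2(t,0)+\sum_j|\partial_xu_j(t,0)|^2+2\sum_j\int_0^{\ell_j}a_ju_j^2\,dx.$$

\medskip

Our main result is Theorem \ref{main}. Let $\gamma:(0,\infty)\to(-3/8,\infty)$ be the explicit decreasing function of Lemma \ref{period}, which vanishes at $2\pi$. Consider the following condition on the lengths.
\begin{equation*}\tag{$S$}
\begin{array}{l}
\text{There are a nonempty set $J$ of free edges and integers $n_j\ge1$}\\[2pt]
\text{with $\ell_j\ne2\pi n_j$ such that }\ \sum_{j\in J}\gamma(\ell_j/n_j)=0.
\end{array}
\end{equation*}
Suppose that at most one free edge is longer than $2\pi$. We prove that every solution converges to a stationary solution, and that all solutions tend to zero if and only if $(S)$ fails. If $(S)$ fails and at most one free length belongs to $2\pi\N^*$, then
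\begin{equation}\label{GES}
\|\uu(t)\|\le Ce^{-\mu t}\|\uu^0\|\qquad\text{for all }\uu^0\in\LL,\ t\ge0,
\end{equation}
with $C,\mu>0$ independent of $\uu^0$. For instance, \eqref{GES} holds with no damping at all if every length is less than $2\pi$, or if all lengths but one are at most $5.49$. It also holds for all lengths when $N-1$ edges are damped.

For arbitrary lengths, we replace the hypothesis of \cite{AC} by a necessary and sufficient condition for linear and local exponential stability (Theorems \ref{linear} and \ref{small}). We also show that there is an exponentially absorbing ball (Theorem \ref{absorb}). We do not settle the global behaviour when two or more free edges are longer than $2\pi$; see Remark \ref{open}.

The main new ingredient is Theorem \ref{rigid}, a rigidity theorem for solutions with zero Dirichlet and Neumann data at both ends of an edge. It is proved by averaging in time the Lax pair \cite{Lax} at one particular value of the spectral parameter.

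\medskip

The plan is the following. Section \ref{wp} deals with well-posedness and with the regularity of solutions of constant energy. Section \ref{exp} contains the stability results which hold for all lengths. In Section \ref{glob} we describe the stationary solutions and prove the rigidity theorem and the main result.

\section{Well-posedness and regularity results}\label{wp}

\subsection{Well-posedness of $(LKdV)$ and $(KdV)$}

Let $\BB=C([0,T];\LL)\cap L^2(0,T;\mathbb H^1_e)$. Here $\mathbb H^1_e$ is the space of $\vv\in\prod_jH^1(0,\ell_j)$ with $v_j(0)=v_1(0)$ and $v_j(\ell_j)=0$. Products of functions on $\mathcal T$ are taken edge by edge.

Consider $(LKdV)$ with a right-hand side $\ff\in L^1(0,T;\LL)$ and the node condition $\sum_j\partial_x^2v_j(t,0)=-\alpha v_1(t,0)+g(t)$, where $g\in L^2(0,T)$. By \cite[Section 2.1]{AC}, the damping being a bounded perturbation, this problem has a unique mild solution, and
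\begin{equation}\label{lin}
\|\vv\|_\BB+\Big(\int_0^T\DD(\vv)\,dt\Big)^{1/2}\le C\big(\|\vv^0\|+\|\ff\|_{L^1(0,T;\LL)}+\|g\|_{L^2(0,T)}\big).
\end{equation}
The constant is uniform for bounded $T$. Integration by parts and density give
\begin{align}
\frac d{dt}\|\vv\|^2&=-\DD(\vv)+2g\,v_1(t,0)+2(\ff,\vv),\label{id1}\\
\frac d{dt}(x\vv,\vv)&=\|\vv\|^2-3\|\partial_x\vv\|^2-2v_1(t,0)\sum_j\partial_xv_j(t,0)+2(\ff-\underline a\,\vv,x\vv).\label{id2}
\end{align}
A solution of $(KdV)$ is by definition a solution $\uu\in\BB$ of this problem with $\ff=-\uu\,\partial_x\uu$ and $g=-\frac N3u_1^2(\cdot,0)$. For smooth $\pp$ with $\varphi_j(0)=\varphi_1(0)$ and $\varphi_j(\ell_j)=0$, the same argument gives
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}(\uu,\pp)={}&(\uu,\pp'+\pp''')+\frac12(\uu^2,\pp')-(\underline a\,\uu,\pp)\\
&+\varphi_1(0)\Big((N-\alpha)u_1(t,0)+\frac N6u_1^2(t,0)\Big)\\
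&+\sum_j\big(\varphi_j''(0)u_1(t,0)-\varphi_j'(0)\partial_xu_j(t,0)\big).
\end{split}
\end{equation}

Global well-posedness is due to \cite{PCP22}. We recall a short argument, since we also need compactness.

\begin{proposition}\label{flow}
For each $\uu^0\in\LL$, $(KdV)$ has a unique global solution $\uu(t)=\Phi(t)\uu^0$. It satisfies \eqref{diss}, and $\|\uu\|_\BB\le C(T,R)\|\uu^0\|$ if $\|\uu^0\|\le R$. The map $(t,\uu^0)\mapsto\Phi(t)\uu^0$ is continuous, and $\Phi(1)$ sends bounded sets to relatively compact sets. The same is true for $(LKdV)$.
\end{proposition}

\begin{proof}
The inequality $\|u_j\|_{L^\infty}^2\le2\|u_j\|_{L^2}\|\partial_xu_j\|_{L^2}$ gives
\begin{equation}\label{bil}
\|\partial_x(\uu\,\vv)\|_{L^1(0,T;\LL)}\le CT^{1/4}\|\uu\|_\BB\|\vv\|_\BB,\qquad\|u_1(\cdot,0)\|_{L^4(0,T)}\le C\|\uu\|_\BB.
\end{equation}
For a solution, the last two terms of \eqref{id1} cancel, which is \eqref{diss}. In \eqref{id2} we have $2(\ff,x\uu)=\frac23\sum_j\int u_j^3\le\|\partial_x\uu\|^2+C\|\uu\|^{10/3}$, and the bound in $\BB$ follows.

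Take $\eta$ small and then $T$ small. By \eqref{lin} and \eqref{bil}, the usual fixed point map is a contraction on
$$\{\uu:\ \|\uu\|_\BB\le C\|\uu^0\|+1,\ \|u_1(\cdot,0)\|_{L^4(0,T)}\le\eta\}.$$
The a priori bound keeps $\ff$ in $L^1(\LL)$ and $g$ in $L^2$ up to any finite maximal time. So the solution extends continuously to that time, and is global. Given two solutions, we cut $[0,T]$ into at most $C(T,R)$ short intervals on which both traces have $L^4$ norm at most $\eta$. Then \eqref{lin} and \eqref{bil} give uniqueness and Lipschitz dependence on the data.

Finally, let $(\uu^{0,n})$ be bounded. There are $t_n\in[0,1/2]$ such that $\Phi(t_n)\uu^{0,n}$ is bounded in $\mathbb H_e^1$. Along a subsequence, $t_n$ and $\Phi(t_n)\uu^{0,n}$ converge. Hence so does $\Phi(1)\uu^{0,n}=\Phi(1-t_n)\Phi(t_n)\uu^{0,n}$.
\end{proof}

\subsection{Regularity of the solutions with constant energy}

The next proof adapts an argument of Pazoto \cite{Pazoto}.

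\begin{proposition}\label{reg}
Let $\uu$ be a solution of $(KdV)$ defined for all $t\in\R$, with $\|\uu(t)\|$ constant. Then $\uu$ is Lipschitz from $\R$ to $\LL$ and bounded in $\prod_jH^3(0,\ell_j)$. For every $t$,
\begin{equation}\label{over}
a_ju_j=0,\qquad u_j=\partial_xu_j=0\ \text{ at }x=0\text{ and }x=\ell_j,\qquad\sum_j\partial_x^2u_j(t,0)=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{diss}, $\DD(\uu)=0$. For $|s|\le1$, put $\ww=\uu(\cdot+s)-\uu$ and $\underline b=\frac12(\uu(\cdot+s)+\uu)$. Then $\ww$ solves the linear problem with $\ff=-\partial_x(\underline b\,\ww)$ and $g=0$, and $\DD(\ww)=0$.

Fix $t_0$, and take all time norms on $(t_0,t_0+1)$. The constants below depend neither on $t_0$ nor on $s$. By Proposition \ref{flow}, $\beta(t)=\|\underline b(t)\|_{L^\infty}$ is bounded in $L^4$. The sum of \eqref{id1} and \eqref{id2} gives
$$\frac d{dt}((1+x)\ww,\ww)+2\|\partial_x\ww\|^2\le C(1+\beta^2)\|\ww\|^2.$$
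With $\rho=\|\ww(t_0)\|$, we deduce $\|\ww\|_{L^\infty L^2}+\|\ww\|_{L^2H^1}\le C\rho$.

On the other hand, \eqref{id1} reads $\frac d{dt}\|\ww\|^2=2(\underline b\,\ww,\partial_x\ww)$. Therefore
$$\rho^2\le\|\ww\|_{L^2L^2}^2+2\|\beta\|_{L^4}\|\ww\|_{L^4L^2}\|\partial_x\ww\|_{L^2L^2}\le C\rho^{3/2}\|\ww\|_{L^2L^2}^{1/2},$$
that is, $\rho\le C\|\ww\|_{L^2L^2}$. Since $\|\cdot\|_{L^2}\le\varepsilon\|\cdot\|_{H^1}+C_\varepsilon\|\cdot\|_{H^{-2}}$, we get $\rho\le C\|\ww\|_{L^2H^{-2}}$. By the equation, $\partial_t\uu$ is bounded in $L^2H^{-2}$ on unit intervals. Hence $\rho\le C|s|$.

It follows that $\partial_x(\partial_x^2u_j+u_j+u_j^2/2)=-\partial_tu_j$ is bounded in $L^2$. So $u_j$ is bounded in $W^{2,1}$, and then in $H^3$. We may now integrate by parts in \eqref{weak}. As $\varphi_1(0)$, $\varphi_j'(0)$ and $\varphi_j'(\ell_j)$ are arbitrary, the boundary conditions in \eqref{over} hold in the classical sense.
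\end{proof}

\section{Exponential stability}\label{exp}

In this section the lengths are arbitrary.

\subsection{Exponential stability of $(LKdV)$}

We define the finite set
$$\Lambda(\ell)=\left\{\frac{(2k+l)(k-l)(k+2l)}{(3(k^2+kl+l^2))^{3/2}}\ :\ k,l\in\N^*,\ \ell=2\pi\sqrt{\frac{k^2+kl+l^2}3}\right\}.$$
It is empty unless $\ell\in\mathcal N$, and it contains $0$ exactly when $\ell\in2\pi\N^*$.

\begin{lemma}[{\cite[Lemma 3.5 and its proof]{Rosier}}; see also {\cite[Section 2]{Nguyen}}]\label{ros}
Let $\tau\in\R$. The problem
$$i\tau y+y'+y'''=0,\qquad y(0)=y'(0)=y(\ell)=y'(\ell)=0$$
has a nonzero solution if and only if $\tau\in\Lambda(\ell)$.
\end{lemma}

Such a solution is determined by $y''(0)$. We say that $\tau$ is a \emph{shared frequency} if $\tau\in\Lambda(\ell_j)$ for at least two free edges $j$.

\begin{theorem}\label{linear}
The system $(LKdV)$ is exponentially stable if and only if there is no shared frequency.
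\end{theorem}

\begin{proof}
Let $\mathcal A$ be the generator, acting on complex functions, and suppose that $\mathcal A\underline y=i\tau\underline y$ with $\tau\in\R$. The dissipation of $\underline y$ vanishes. So each $y_j$ solves the problem of Lemma \ref{ros}, and $\sum_jy_j''(0)=0$. On a damped edge $y_j$ vanishes on $\omega_j$, hence everywhere. Thus $i\tau$ is an eigenvalue if and only if $\tau$ is shared.

Let $\MM$ be the real space spanned by the real and imaginary parts of these eigenfunctions, and let $Q$ be the orthogonal projection onto $\MM^\perp$. The semigroup is isometric on $\MM$. An eigenvector of a contraction with an eigenvalue of modulus one is also an eigenvector of its adjoint, so $\MM^\perp$ is invariant.

On $\MM^\perp$, the compact operator $e^{\mathcal A}$ has no eigenvalue of modulus one, by the spectral mapping theorem for the point spectrum. Its spectral radius there is less than $1$. Hence, for some $T_0>0$,
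\begin{equation}\label{half}
\|Qe^{T_0\mathcal A}\vv^0\|\le\tfrac12\|Q\vv^0\|\qquad\text{for all }\vv^0.
\end{equation}
So the system is exponentially stable exactly when $\MM=\{0\}$.
\end{proof}

For example, the network with two free edges of lengths $2\pi$ and $2\pi\sqrt{7/3}$ is exponentially stable, although both lengths are critical. The condition in \cite{AC} is only sufficient because the uniqueness lemma there lets the eigenvalue vary from one edge to another.

\subsection{Stability of $(KdV)$ for small amplitude solutions}

Part (3) below is the analogue of the results of \cite{CCS,Nguyen} on an interval. As in \cite{Nguyen}, it comes from showing that the energy lost in a fixed time is at least of order $\|\uu^0\|^4$.

\begin{theorem}\label{small}
There are $\varepsilon,C,\mu>0$ such that the following holds for $0<\|\uu^0\|\le\varepsilon$ and $t\ge0$.
\begin{enumerate}
\item If no frequency is shared, then $\|\uu(t)\|\le Ce^{-\mu t}\|\uu^0\|$.
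\item If some frequency is shared and $\uu^0\in\MM$, then $\|\uu(t)\|\ge C^{-1}(\|\uu^0\|^{-2}+t)^{-1/2}$.
\item If $0$ is the only shared frequency, then $\|\uu(t)\|\le C(\|\uu^0\|^{-2}+t)^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $I=\|\uu^0\|^2\le1$ and $\delta(T)^2=\int_0^T\DD(\uu)\,dt=I-\|\uu(T)\|^2$. Let $\vv=e^{t\mathcal A}\uu^0$. By \eqref{half}, $\int_0^{T_0}\DD(\vv)\,dt$ lies between $\frac34\|Q\uu^0\|^2$ and $\|Q\uu^0\|^2$. Applying \eqref{lin} and \eqref{bil} to $\uu-\vv$, we find $K>0$ such that
\begin{gather}
\|Q\uu(T_0)\|\le\tfrac12\|Q\uu^0\|+KI,\label{q1}\\
\delta(T_0)\le\|Q\uu^0\|+KI,\qquad\|Q\uu^0\|\le2\delta(T_0)+KI.\label{q2}
\end{gather}

(1) Here $Q$ is the identity, and we iterate \eqref{q1}.

(2) Let $I_n=\|\uu(nT_0)\|^2$ and $q_n=\|Q\uu(nT_0)\|$, and assume $100K^2I_0\le1$. If $q_n\le4KI_n$, then \eqref{q2} gives
$$I_n-I_{n+1}\le25K^2I_n^2\le I_n/4,$$
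and \eqref{q1} gives $q_{n+1}\le3KI_n\le4KI_{n+1}$. Since $q_0=0$, these bounds hold for all $n$. Hence $1/I_{n+1}\le1/I_n+34K^2$, which proves (2).

(3) Let $J_0$ be the set of free edges with $\ell_j\in2\pi\N^*$. The elements $\underline y$ of $\MM$ have components $z_j(1-\cos x)$ for $j\in J_0$, and $0$ otherwise. Take $\varphi_j=\sin x$ for $j\in J_0$, and $\varphi_j=0$ otherwise. Then $(\underline y,\pp)=0$ and
$$\tfrac12(\underline y^2,\pp')=-\tfrac12\sum_{j\in J_0}\ell_jz_j^2=-\tfrac13\|\underline y\|^2.$$
So \eqref{weak} yields
$$\frac d{dt}(Q\uu,\pp)\le-\frac13\|\uu\|^2+C\|\uu\|\,\|Q\uu\|+C\DD(\uu)^{1/2}.$$
Let $T>0$ and $\delta=\delta(T+T_0)$. For $t\le T$ we have $\|\uu(t)\|^2\ge I-\delta^2$, and $\|Q\uu(t)\|\le2\delta+KI$ by \eqref{q2}. Integration over $(0,T)$ gives
$$\frac T3(I-\delta^2)\le C_1(1+T\sqrt I)(\delta+I)+C_1\sqrt T\,\delta,$$
with $C_1$ independent of $T$. Choose $T=12C_1$ and $\varepsilon\le1/T$. Then $2I\le4\delta^2+(2+\sqrt T)\delta\le C\delta$. Thus $\|\uu(T+T_0)\|^2\le I-\kappa I^2$ for some $\kappa>0$, and (3) follows by iteration.
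\end{proof}

\subsection{Decay of large amplitude solutions}

On an interval with Dirichlet conditions there are arbitrarily large stationary solutions. The node condition rules this out.

\begin{theorem}\label{absorb}
There are $C,\mu>0$ such that $\|\uu(t)\|\le C(e^{-\mu t}\|\uu^0\|+1)$ for all $\uu^0\in\LL$ and $t\ge0$.
\end{theorem}

\begin{proof}
Take $\varphi_j=1-x/\ell_j$ in \eqref{weak}. The first two terms on the right add up to
$$-\sum_j\frac1{\ell_j}\int_0^{\ell_j}\Big(u_j+\frac{u_j^2}2\Big)dx\le-\frac{\|\uu\|^2}{4L}+N.$$
The other terms are at most $C(1+\DD(\uu))$. So, for a large $K$, the function $W=(\uu,\pp)+K\|\uu\|^2$ satisfies
$$W'\le-\frac{\|\uu\|^2}{4L}+C,\qquad\|\uu\|^2-C\le W\le C\|\uu\|^2+C.$$
Hence $W'\le-2\mu W+C$ for some $\mu>0$, and the result follows.
\end{proof}

\section{Global stability results}\label{glob}

\subsection{Stationary solutions}

For $c\in\R$, let $U_c$ be the solution of
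$$U''+U+\tfrac12U^2=c,\qquad U(0)=U'(0)=0.$$
These are the cnoidal waves of \cite{DN,FN}. Note that $U_0=0$.

\begin{lemma}\label{period}
For $c>-3/8$, set $b=(\sqrt{9+24c}-3)/2$ and
$$P(c)=2\int_0^\pi\Big(1+\frac b3(1+\sin^2\theta)\Big)^{-1/2}d\theta.$$
Then $P$ is a decreasing bijection from $(-3/8,\infty)$ onto $(0,\infty)$, and $P(0)=2\pi$. We denote its inverse by $\gamma$. For $c\ne0$, $U_c$ vanishes at $\ell>0$ if and only if $c>-3/8$ and $\ell\in P(c)\N^*$. In that case $U_c'(\ell)=0$.
\end{lemma}

\begin{proof}
We have $3U'^2=-U(U^2+3U-6c)$. If $c\le-3/8$, then $U$ is decreasing for $x>0$. Otherwise $3U'^2=U(b-U)(U+3+b)$, and $U$ oscillates between $0$ and $b$. The substitution $U=b\sin^2\theta$ shows that the least period is $P(c)$. The integrand decreases with $b\in(-3/2,\infty)$, and the integral tends to $\infty$ and to $0$ at the two ends of this range.
\end{proof}

\begin{proposition}\label{stat}
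For any lengths, $(KdV)$ has finitely many stationary solutions. It has a nonzero one if and only if $(S)$ holds.
\end{proposition}

\begin{proof}
By \eqref{over}, the stationary solutions are the functions $(U_{c_1},\dots,U_{c_N})$ such that $\sum_jc_j=0$, $U_{c_j}(\ell_j)=0$, and $c_j=0$ on damped edges. By Lemma \ref{period}, each nonzero $c_j$ equals $\gamma(\ell_j/n_j)$ for some $n_j\ge1$. All $c_j$ exceed $-3/8$, so all are less than $3N/8$. This bounds the $n_j$.
\end{proof}

\subsection{Solutions with constant energy on a short edge}

In this subsection we work on one interval $(0,\ell)$, and primes denote $x$-derivatives. We consider a function $u$ which is Lipschitz from $\R$ to $L^2(0,\ell)$, bounded in $H^3(0,\ell)$, and satisfies
\begin{equation}\label{edge}
u_t+u'+uu'+u'''=0,\qquad u=u'=0\ \text{ at }x=0\text{ and }x=\ell.
\end{equation}
Then $I=\int_0^\ell u^2dx$ is constant. We put $h_0(t)=u''(t,0)$ and $h_\ell(t)=u''(t,\ell)$.

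For a bounded function $f$ of time, let $\av f$ be the limit of $\frac1n\int_0^nf\,dt$ along a fixed free ultrafilter on $\N$. This mean is linear and positive, $\av1=1$, and $\av{F_t}=0$ when $F$ is bounded and Lipschitz. It commutes with integration in $x$ for bounded equicontinuous families. It commutes with $\partial_x$ and $\partial_x^2$ for families bounded in $H^3$.

Set $c=\av{h_0}$. Averaging $\partial_t\int_0^xu=h_0-(u''+u+u^2/2)$ gives
\begin{equation}\label{mean}
\av u''+\av u+\tfrac12\av{u^2}=c\quad\text{on }[0,\ell].
\end{equation}
In particular $\av{h_\ell}=c$, and
\begin{equation}\label{mass}
c\ell=\int_0^\ell\av u\,dx+\frac I2\ge\frac I2-\sqrt{\ell I}.
\end{equation}
Therefore, for every $\ell$,
\begin{equation}\label{cbound}
c\ge-\tfrac12,\qquad I\le\ell\,(1+\sqrt{1+2c})^2.
\end{equation}

\begin{theorem}\label{rigid}
Assume that $\ell\le2\pi$ and $c\le1/2$. Then either $u=0$, or $\ell<2\pi$, $c=\gamma(\ell)>0$ and $u(t,\cdot)=U_c$ for all $t$.
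\end{theorem}

\begin{proof}
We shall use the inequality $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$, valid in $H_0^1$ of any interval.

\medskip
\noindent\emph{Step 1. If $c\le0$, then $u=0$.}
Suppose that $I>0$. We translate the interval to $(-\ell/2,\ell/2)$ and extend $u$ by zero to $(-\pi,\pi)$. Put
$$D(t)=\int u'^2dx,\qquad r=\av D/I,\qquad\sigma^2=I/(2\pi).$$
We use \eqref{mass}, then \eqref{mean} multiplied by $\cos x$, then the mean of $\frac d{dt}\int xu^2=I+\frac23\int u^3-3D$. This gives
\begin{equation}\label{three}
\Big\langle\int u\Big\rangle\le-\frac I2,\qquad\Big\langle\int u^2\cos x\Big\rangle=4c\sin\frac\ell2\le0,\qquad3r-1=\frac2{3I}\Big\langle\int u^3\Big\rangle.
\end{equation}

We first bound $r$ from below. Let $R=\frac12+\frac1{16}\cos x$ and $G=-\frac12\tan\frac x2+R\sin x$. A direct computation gives
$$-(G'+G^2)=\frac9{16}-\cos x+\Big(R^2-\frac{49}{256}\Big)\cos^2x\ge\frac9{16}-\cos x.$$
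For $f\in C_c^\infty(-\pi,\pi)$ we have $0\le\int(f'-Gf)^2=\int f'^2+(G'+G^2)f^2$. By density,
$$\int f'^2+\int f^2\cos x\ge\frac9{16}\int f^2\qquad\text{for all }f\in H_0^1(-\pi,\pi).$$
With \eqref{three}, this gives $r\ge9/16$.

We next bound the cubic term. Fix $t$ and let $A=(ID)^{1/4}$, so that $u\le A$. Since $D\ge I/4$, we have $A^2\ge\pi\sigma^2>3\sigma^2$. The function $p\mapsto2Ap-p^2$ is therefore larger than $\frac83\sigma^2$ at $p=2\sigma^2/A$. So there is $p\in(0,2\sigma^2/A)$ with $2Ap-p^2=\frac83\sigma^2$. Integrating $(u-A)(u+p)^2\le0$ over $(-\pi,\pi)$, we obtain
$$\int u^3\le\Big(A-2p+\frac{Ap^2}{\sigma^2}\Big)I+\frac83\sigma^2\int u\le AI+\frac83\sigma^2\int u.$$
By concavity, $\av A\le\sqrt{2\pi}\,\sigma r^{1/4}$. Hence \eqref{three} gives
$$3r-1\le\frac23\Big(\sqrt{2\pi}\,\sigma r^{1/4}-\frac43\sigma^2\Big)\le\frac\pi4\sqrt r.$$
But $3r-1-\frac\pi4\sqrt r$ is increasing for $r\ge9/16$, and equals $(11-3\pi)/16>0$ at $r=9/16$. This is a contradiction.

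From now on $0<c\le1/2$, and the interval is again $(0,\ell)$.

\medskip
\noindent\emph{Step 2. Hill's equation.}
For each $t$, let $\psi$ and $\chi$ solve
\begin{equation}\label{hill}
y''+\Big(\frac14+\frac u6\Big)y=0,
\end{equation}
with $\psi(0)=\chi'(0)=0$ and $\psi'(0)=\chi(0)=1$. They are bounded in $H^3$, and Lipschitz in $t$ with values in $H^2$.

Let $y$ be $\psi$ or $\chi$, and set $z=y_t+\frac13uy'-\frac16u'y$. Then, for almost every $t$,
$$z''+\Big(\frac14+\frac u6\Big)z=-\frac16(u_t+u'+uu'+u''')y=0.$$
This is the Lax pair of the KdV equation. The boundary conditions give $z(0)=0$ and $z'(0)=-h_0y(0)/6$. Therefore
\begin{equation}\label{lax}
y_t=\frac16u'y-\frac13uy'-\frac16h_0\,y(0)\,\psi.
\end{equation}
Combining \eqref{hill} and \eqref{lax}, we get
\begin{equation}\label{cons}
(\psi y)_t=\Big(4\psi'y'+\Big(1+\frac u3\Big)\psi y\Big)'-\frac16h_0\,y(0)\,\psi^2.
\end{equation}

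At $x=\ell$, \eqref{lax} shows that $\psi(\ell)$ is constant in time and that $\partial_t\psi'(\ell)=h_\ell\psi(\ell)/6$. Taking the mean gives $c\,\psi(\ell)=0$. So $\psi(\ell)=0$, and $\psi'(\ell)$ is constant. We integrate \eqref{cons} with $y=\psi$ over $(0,x)$ and take the mean:
\begin{equation}\label{flux}
\Big\langle4\psi'^2+\Big(1+\frac u3\Big)\psi^2\Big\rangle=4\quad\text{on }[0,\ell].
\end{equation}
In particular $\psi'(\ell)^2=1$, and then \eqref{cons} shows that $m=\int_0^\ell\psi^2dx$ is constant. We now integrate \eqref{cons} with $y=\chi$ over $(0,\ell)$ and take the mean:
\begin{equation}\label{key}
\psi'(\ell)\av{\chi'(\ell)}=\frac{cm}{24}.
\end{equation}

\medskip
\noindent\emph{Step 3. The function $\psi$ is positive on $(0,\ell)$.}
Suppose that, at some time, $\psi$ vanishes at an interior point. This point cuts $(0,\ell)$ into two intervals of lengths $\pi s_1$ and $\pi s_2$, with $s_1+s_2\le2$. On each of them, \eqref{hill} gives
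$$\int\Big(\psi'^2-\frac{\psi^2}4\Big)=\frac16\int u\psi^2\le\frac16\|u\|_{L^2}\|\psi\|_{L^2}^{3/2}\|\psi'\|_{L^2}^{1/2}.$$
On the interval of length $\pi s_i$ we have $\|\psi'\|_{L^2}\ge\|\psi\|_{L^2}/s_i$. So the integral of $u^2$ over it is at least
$$H(s_i):=36\,s_i\Big(\frac1{s_i^2}-\frac14\Big)^2.$$
The function $H$ is convex and decreasing on $(0,2]$. Hence $I\ge2H(1)=81/2$. But \eqref{cbound} gives $I\le2\pi(1+\sqrt2)^2<37$, a contradiction.

The same argument applies to every uniform limit of functions $u(t_n,\cdot)$. So $\psi$ is bounded below on compact subsets of $(0,\ell)$, uniformly in $t$.

\medskip
\noindent\emph{Step 4. An identity with nonnegative terms.}
We now have $\psi'(\ell)=-1$. The Wronskian is $\chi\psi'-\chi'\psi=1$, so $\chi(\ell)=-1$ and $(\chi/\psi)'=-\psi^{-2}$. Since $\psi''$ vanishes at both ends, Taylor's formula gives, uniformly in $t$,
$$\int_\delta^{\ell-\delta}\frac{dx}{\psi^2}=\frac2\delta+\chi'(\ell)+O(\delta).$$
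Set $\Theta=\av{\psi^2}^{1/2}$, so that $m=\int_0^\ell\Theta^2dx$. By \eqref{key},
\begin{equation}\label{fp}
\lim_{\delta\to0}\left[\int_\delta^{\ell-\delta}\Big(\av{\psi^{-2}}+\frac c{24}\Theta^2\Big)dx-\frac2\delta\right]=0.
\end{equation}

Since $\Theta\Theta'=\av{\psi\psi'}$, we have
$$\nu:=\av{\psi'^2}-\Theta'^2=\min_{\lambda\in\R}\av{(\psi'-\lambda\psi)^2}\ge0.$$
In \eqref{flux} we insert $u\psi^2/3=-2\psi\psi''-\psi^2/2$ and $(\Theta^2)''=2\av{\psi'^2}+2\av{\psi\psi''}$. This gives
\begin{equation}\label{theta}
\Theta\Theta''=2\Theta'^2+\tfrac14\Theta^2-2+3\nu.
\end{equation}
Define
$$Z=\frac{\Theta'^2+\frac14\Theta^2-1}{\Theta^4}+\frac c{24}.$$
Then \eqref{theta} yields
\begin{equation}\label{Z}
Z'=\frac{6\nu\Theta'}{\Theta^5},\qquad\frac1{\Theta^2}+\frac c{24}\Theta^2=-\Big(\frac{\Theta'}\Theta\Big)'+Z\Theta^2+\frac{3\nu}{\Theta^2}.
\end{equation}

We claim that $Z$ tends to $0$ at both ends. As $x\to0$, uniformly in $t$, we have $u=\frac12h_0x^2+O(x^{5/2})$, $\psi=x+O(x^3)$ and $\psi'=1+O(x^2)$. From $(\psi'^2+\psi^2/4)'=-u\psi\psi'/3$ we get
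$$\av{\psi'^2}+\tfrac14\Theta^2-1=-\frac c{24}x^4+o(x^4).$$
Moreover
$$\Big(\psi'\sin\frac x2-\frac\psi2\cos\frac x2\Big)'=-\frac{u\psi}6\sin\frac x2=O(x^4).$$
Taking $\lambda=\frac12\cot\frac x2$, we find $\nu=O(x^8)$. So $Z\to0$ as $x\to0$. The same computation applies at $x=\ell$, because $\psi(\ell)=0$, $\psi'(\ell)=-1$ and $\av{h_\ell}=c$. We also have $\Theta'/\Theta=\delta^{-1}+O(\delta)$ at $x=\delta$, and $\Theta'/\Theta=-\delta^{-1}+O(\delta)$ at $x=\ell-\delta$.

Let $x_1\le x_2$ be the first and last zeros of $\Theta'$ in $(0,\ell)$, and put $\Omega=(0,x_1)\cup(x_2,\ell)$. By the claim and the first identity in \eqref{Z}, $Z\ge0$ on $\Omega$. In \eqref{fp} we write
$$\av{\psi^{-2}}=\Theta^{-2}+\big\langle(\psi^{-1}-\psi\Theta^{-2})^2\big\rangle,$$
and we use the second identity in \eqref{Z} on $\Omega$. The terms $2/\delta$ cancel, and we are left with
$$0=\int_0^\ell\Big\langle\Big(\frac1\psi-\frac\psi{\Theta^2}\Big)^2\Big\rangle dx+\int_{x_1}^{x_2}\Big(\frac1{\Theta^2}+\frac c{24}\Theta^2\Big)dx+\int_\Omega\Big(Z\Theta^2+\frac{3\nu}{\Theta^2}\Big)dx.$$
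All the integrands are nonnegative, and the first one is at least $\av{(\psi-\Theta)^2}/\Theta^4$. Hence $x_1=x_2$, $Z=\nu=0$ and $\av{(\psi-\Theta)^2}=0$ on $(0,\ell)$.

\medskip
\noindent\emph{Step 5. Conclusion.}
We use the following elementary fact. If $\kappa>0$ and
\begin{equation}\label{duff}
f''+\tfrac14f+\kappa f^3=0,\qquad f(0)=0,\quad f'(0)=1,
\end{equation}
then $f'^2=1-\frac14f^2-\frac\kappa2f^4$, and therefore $6\kappa f^2=U_{12\kappa}$. In particular the first positive zero of $f$ is $P(12\kappa)$.

By \eqref{theta} and $Z=\nu=0$, $\Theta$ solves \eqref{duff} with $\kappa=c/12$. So $\ell=P(c)<2\pi$ and $\frac c2\Theta^2=U_c$. Since $\av\psi=\Theta$ and $\av{u\psi}=\av u\Theta$, the mean of \eqref{hill} gives $\av u=U_c$. Then \eqref{mass} and the equation for $U_c$ give $I=\int_0^\ell U_c^2dx$.

It remains to pass from means to every time. Consider
$$\lambda_*=\min_{f\in H^1_0(0,\ell)\setminus\{0\}}\frac{\int_0^\ell(f'^2-f^2/4)\,dx}{\|f\|_{L^4}^2}.$$
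The minimum is positive and attained, because $\ell<2\pi$. A nonnegative minimizer, normalized by $f'(0)=1$, solves \eqref{duff} for some $\kappa>0$ and has no interior zero. Hence $P(12\kappa)=\ell$, so $\kappa=c/12$ and $f=\Theta$. It follows that $\lambda_*=\kappa\|\Theta\|_{L^4}^2=\sqrt I/6$. For each $t$,
$$\int_0^\ell\Big(\psi'^2-\frac{\psi^2}4\Big)dx=\frac16\int_0^\ell u\psi^2dx\le\frac{\sqrt I}6\|\psi\|_{L^4}^2.$$
Thus $\psi(t,\cdot)$ is a positive minimizer with $\psi'(0)=1$, and it equals $\Theta$. By \eqref{hill}, $u(t,\cdot)=U_c$.
\end{proof}

\subsection{Global stability of $(KdV)$}

We can now state and prove the main result.

\begin{theorem}\label{main}
Assume that at most one free edge has length greater than $2\pi$.
\begin{enumerate}
\item Every solution of $(KdV)$ converges in $\LL$ to a stationary solution. All solutions tend to $0$ if and only if $(S)$ fails.
\item The uniform estimate \eqref{GES} holds if and only if $(S)$ fails and at most one free length belongs to $2\pi\N^*$.
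\item If $(S)$ fails and at least two free lengths belong to $2\pi\N^*$, there are $C,\mu>0$ such that
$$\|\uu(t)\|\le C\big(e^{-\mu t}\|\uu^0\|+(1+t)^{-1/2}\big)\qquad\text{for all }\uu^0\in\LL,\ t\ge0.$$
The exponent $1/2$ is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following case of the unique continuation theorem of Saut and Scheurer \cite[Theorem 4.2]{Saut}. Let $w\in L^2(t_1,t_2;H^3(x_-,x_+))$ solve
$$\partial_tw+\partial_x^3w+r_1\partial_xw+r_0w=0,$$
with $r_0,r_1$ bounded. If $w$ vanishes on $(t_1,t_2)\times\omega$ for some nonempty open interval $\omega\subset(x_-,x_+)$, then $w=0$.

\medskip
(1) By Proposition \ref{flow}, the $\omega$-limit set of a solution is nonempty, compact and connected. By \eqref{diss}, through each of its points passes a solution $\uu$ defined on $\R$ with constant norm. By Proposition \ref{reg}, each $u_j$ satisfies \eqref{edge}, and the means $c_j=\av{\partial_x^2u_j(\cdot,0)}$ add up to zero.

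On a damped edge $u_j$ vanishes on $\R\times\omega_j$, so $u_j=0$ by unique continuation. If no edge is free, then $\uu=0$. Otherwise, let $k$ be a free edge of maximal length. Every other free edge has $\ell_j\le2\pi$, so $c_j\ge0$ by Theorem \ref{rigid}. By \eqref{cbound},
$$\sum_{j\ne k}c_j=-c_k\le\frac12.$$
Hence $c_j\le1/2$, and Theorem \ref{rigid} shows that $u_j$ is stationary for all $j\ne k$.

By \eqref{over}, $\partial_x^2u_k(t,0)$ is then constant. For $s\in\R$, the function $w=u_k(\cdot+s)-u_k$ thus satisfies $w=\partial_xw=\partial_x^2w=0$ at $x=0$. Its extension by zero is bounded in $H^3(-1,\ell_k)$. It solves
$$\partial_tw+\partial_x^3w+(1+b)\partial_xw+(\partial_xb)w=0,$$
where $b=\frac12(u_k(\cdot+s)+u_k)$ is also extended by zero. By unique continuation $w=0$, so $u_k$ is stationary as well.

The $\omega$-limit set therefore consists of stationary solutions. By Proposition \ref{stat} it is finite, hence a single point. The same proposition gives the second assertion of (1).

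\medskip
(2) and (3). We have $\Lambda(\ell)=\emptyset$ for $\ell<2\pi$, and $\Lambda(2\pi)=\{0\}$. So $0$ is the only frequency which can be shared, and it is shared exactly when two free lengths belong to $2\pi\N^*$. The necessity in (2) and the optimality in (3) follow from Proposition \ref{stat} and Theorem \ref{small}(2).

Assume that $(S)$ fails, and let $B$ be a ball of $\LL$. On the compact closure of $\Phi(1)B$, the continuous functions $\|\Phi(t)\,\cdot\|$ decrease to $0$ as $t\to\infty$. By Dini's theorem, $\Phi(t)\to0$ uniformly on $B$. Let $\varepsilon$ be as in Theorem \ref{small}. Using Theorem \ref{absorb} outside a large ball, we find $T>0$ such that
\begin{equation}\label{halving}
\|\Phi(T)\uu^0\|\le\tfrac12\|\uu^0\|\qquad\text{whenever }\|\uu^0\|\ge\varepsilon.
\end{equation}

In case (2), Theorem \ref{small}(1) extends \eqref{halving} to all data, after increasing $T$. Iteration gives \eqref{GES}.

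In case (3), if $\|\uu(t/2)\|\ge\varepsilon$, iterating \eqref{halving} gives $\|\uu(t)\|\le Ce^{-\mu t}\|\uu^0\|$. Otherwise Theorem \ref{small}(3), applied from time $t/2$, gives $\|\uu(t)\|\le C(1+t)^{-1/2}$.
\end{proof}

Since $\gamma$ is strictly monotone, $(S)$ holds only on a set of lengths of measure zero. So \eqref{GES} holds for almost every network covered by Theorem \ref{main}. Here is an explicit region.

\begin{corollary}\label{cor}
If at most one edge is free, \eqref{GES} holds for all lengths. Otherwise, number the edges so that $\ell_1\ge\ell_2$ are the two largest free lengths.
\begin{enumerate}
\item If $\gamma(\ell_1)+\gamma(\ell_2)>0$, then \eqref{GES} holds. This is so if $\ell_1\le2\pi$ and $\ell_2<2\pi$. It is also so if $\ell_2\le P(3/8)=5.494\dots$, whatever $\ell_1$ is.
\item If $\gamma(\ell_1)+\gamma(\ell_2)\le0$, then \eqref{GES} fails for this network or for one obtained by shortening the second edge.
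\item If $\ell_1\le2\pi$, every solution tends to $0$. The constant $2\pi$ cannot be increased.
\end{enumerate}
\end{corollary}

\begin{proof}
The terms of the sum in $(S)$ are nonzero, so $J$ has at least two elements. This settles the case of at most one free edge.

In (1) we have $\gamma(\ell_2)>0$, that is, $\ell_2<2\pi$. As $\gamma$ is decreasing, any sum in $(S)$ is at least $\gamma(\ell_1)+\gamma(\ell_2)>0$, and Theorem \ref{main}(2) applies. The last assertion of (1) follows from $\gamma>-3/8$.

In (2), there is $\ell_2'\le\ell_2$ with $\gamma(\ell_2')=-\gamma(\ell_1)$. If $\ell_1\ne2\pi$, the new network has a nonzero stationary solution. If $\ell_1=2\pi$, then $\ell_2'=2\pi$ and the frequency $0$ is shared.

In (3), all the terms in $(S)$ would be positive, so $(S)$ fails. On the other hand, for any $\ell_1>2\pi$ there is $\ell_2<2\pi$ with $\gamma(\ell_2)=-\gamma(\ell_1)$, and then $(S)$ holds.
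\end{proof}

\begin{remark}
By Corollary \ref{cor}, the region $\gamma(\ell_1)+\gamma(\ell_2)>0$ is the largest set of lengths on which \eqref{GES} holds and which is preserved by shortening edges. In the last example of the proof, both lengths can be taken outside $\mathcal N$. So the hypothesis of \cite{AC}, which gives local exponential stability, does not give global stability. Likewise, damping only $N-2$ edges is not enough for all lengths.
\end{remark}

\begin{remark}\label{open}
We expect Theorem \ref{main}(1) to hold for all lengths, but we have not proved it when two or more free edges are longer than $2\pi$. By the proof above, it would suffice to show that every solution of \eqref{edge} is stationary, for any $\ell$ and $c$. That statement would also give local asymptotic stability on an interval at every critical length. At critical lengths with a nonzero frequency, \cite{Nguyen} proves this stability under a nonvanishing condition, which is checked there numerically in a finite range.
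\end{remark}

\end{document}
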